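\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Di}{D_{iso}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Self-mapping Degrees of 3-Manifolds\\ from Their Fundamental Groups
\footnotetext{\textbf{Keywords:} 3-manifolds, self-mapping degree, endomorphisms}
\footnotetext{\textbf{Subject class:} 57M99, 55M25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Sun, Wang, Wu and Zheng that
complete the determination of the self-mapping degrees of closed
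oriented $3$-manifolds. The degree is read from the induced
endomorphism of the fundamental group, without first deforming the
map to a normal form.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

For a closed, connected, oriented $3$-manifold $M$, let $D(M)$ be the
set of integers that occur as the degree of a map $M\to M$. By
geometrization and a theorem of Wang \cite{Wa}, we have
$D(M)\subset\{0,1,-1\}$ unless $M$ lies in one of five classes, which
we number as in \cite{SWWZ}.

Class 1. Manifolds with geometry $S^3$ or $S^2\times\mathbb{E}^1$.

Class 2. Connected sums of such manifolds that are not themselves in Class 1.

Class 3. Torus bundles and semi-bundles.

Class 4. The Nil manifolds outside Class 3.

Class 5. Manifolds with geometry $\HH^2\times\mathbb{E}^1$.

Classes 1 and 3 were treated in \cite{Du} and \cite{SWW}. Sun, Wang,
Wu and Zheng \cite{SWWZ} finished the problem by computing $D(M)$ in
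Classes 2, 4 and 5. We give simpler proofs of their three theorems,
in full generality. The results of \cite{Wa,Du,SWW}, which are quoted
without proof in \cite{SWWZ}, are neither reproved nor used here.

\subsection{Main results}

Write $U_p$ for the group of units modulo $p$. Given a list
$a_1,\dots,a_n$ of elements of a finite abelian group, put
$$C(a_1,\dots,a_n)=\{a\mid (aa_1,\dots,aa_n)\text{ is a rearrangement of }(a_1,\dots,a_n)\}.$$
Equivalently, for each $l\ge1$, multiplication by $a$ preserves the
set of elements that occur exactly $l$ times in the list. This is the
form of the definition in \cite{SWWZ}. The formulas there leave out
the degree $0$ of a constant map, which we include.

\medskip
{\bf Class 2.} A {\it spherical} manifold will mean one with geometry
$S^3$, and $\bar P$ is $P$ with the opposite orientation. Collect the
spherical summands of $M$ into blocks:
\begin{equation}\label{blocks}
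M=(mS^2\times S^1)\#M_1\#\cdots\#M_s .
\end{equation}
Each block $M_i$ is either $m_iP_i\#n_i\bar P_i$, with $P_i$ spherical
and not a lens space, or a sum of lens spaces
$L(p_i,q_{i,1})\#\cdots\#L(p_i,q_{i,r_i})$ with $p_i\ge2$. The $P_i$
are pairwise non-homeomorphic and the $p_i$ are distinct. Let
$\Di(X,Y)$ be the set of degrees of maps $X\to Y$ that induce an
isomorphism on $\pi_1$, and let $\Di(X)=\Di(X,X)$.

\begin{thm}\label{sum}
{\rm(1)} For $M$ in Class 2,
$D(M)=\{0\}\cup\bigcap_{i=1}^s\Di(M_i)$. If $s=0$, this means $D(M)=\Z$.

{\rm(2)} For $P$ spherical and not a lens space, and $m+n\ge1$,
$$\Di(mP\#n\bar P)=\begin{cases}\Di(P)& \text{if } m\ne n,\\
\Di(P)\cup(-\Di(P))&\text{if } m=n.\end{cases}$$

{\rm(3)} $\Di(L(p,q_1)\#\cdots\#L(p,q_n))$ consists of the integers
$d$ prime to $p$ such that $[d]\in C([q_1],\dots,[q_n])$. Brackets
denote classes in $U_p/U_p^2$.
\end{thm}

To obtain numerical answers from (2) one can insert the result of
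\cite{HKWZ} that $\Di(P)$ consists of the squares of units modulo
$|\pi_1(P)|$. Our proof does not need it.

\medskip
The other two classes consist of Seifert manifolds. Take an oriented
$3$-manifold $M'$ that is a circle bundle with a section over a
compact surface with boundary. On the $i$-th boundary torus let $c_i$
be the section curve and $h_i$ the fiber, with $(c_i,h_i)$ giving the
boundary orientation. Filling the slopes $c_i^{\alpha_i}h_i^{\beta_i}$,
where $\alpha_i>0$ and $\gcd(\alpha_i,\beta_i)=1$, produces
$M(g;\frac{\beta_1}{\alpha_1},\dots,\frac{\beta_r}{\alpha_r})$.
Here $|g|$ is the genus of the surface, and $g<0$ indicates that the
surface is non-orientable. The Euler number is $e=\sum\beta_i/\alpha_i$.

\medskip
{\bf Class 4.} These manifolds have $e\neq0$ and base orbifold
$S^2(2,3,6)$, $S^2(3,3,3)$ or $S^2(2,4,4)$.

\begin{thm}\label{nil}
For $M$ in Class 4, $D(M)=\{0\}\cup\{l^2\mid l\in L\}$, where

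{\rm(1)} $L=\{m^2+mn+n^2\mid m,n\in\Z\}\cap(1+6\Z)$ for
$M(0;\frac{\beta_1}2,\frac{\beta_2}3,\frac{\beta_3}6)$;

{\rm(2)} $L=\{m^2+mn+n^2\mid m,n\in\Z\}\cap(1+3\Z)$ for
$M(0;\frac{\beta_1}3,\frac{\beta_2}3,\frac{\beta_3}3)$;

{\rm(3)} $L=\{m^2+n^2\mid m,n\in\Z\}\cap(1+4\Z)$ for
$M(0;\frac{\beta_1}2,\frac{\beta_2}4,\frac{\beta_3}4)$.
\end{thm}

{\bf Class 5.} Here $e=0$ and the base orbifold is hyperbolic. It may
be non-orientable. Write
$$M=M\Big(g;\frac{\beta_{1,1}}{\alpha_1},\dots,\frac{\beta_{1,m_1}}{\alpha_1},\dots,
\frac{\beta_{n,1}}{\alpha_n},\dots,\frac{\beta_{n,m_n}}{\alpha_n}\Big)$$
with distinct $\alpha_i>1$. If there is no singular fiber, then $n=0$
and $M=M(g;\frac01)$.

\begin{thm}\label{hyp}
For $M$ in Class 5, an integer $d\ne0$ lies in $D(M)$ if and only if,
for each $i$, it is prime to $\alpha_i$ and its residue lies in
$C(\beta_{i,1},\dots,\beta_{i,m_i})\subset U_{\alpha_i}$.
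\end{thm}

\subsection{Comments on earlier work and plan of the paper}

The proofs in \cite{SWWZ} begin by putting a self-map in a normal
form. In Class 2 this is done with Rong's almost defined maps and the
$\pi_1$-injectivity theorem of \cite{Wa}, and the computation of
\cite{HKWZ} is then applied. In Classes 4 and 5 the map is deformed to
a covering by \cite{Wa}, and then to a fiber-preserving covering by
the uniqueness of Seifert fibrations. In Class 4 one must also work
out the branching of orbifold self-coverings.

None of these steps is needed below. For connected sums, a congruence
for degrees replaces surgery on the map. For Nil manifolds, linear
algebra restricts the degree, and a single explicit dilation realizes
each value in all three families. In Class 5 the restriction comes
from a winding number. As background we use Kurosh's theorem, the Hopf
property of free and surface groups, and the standard descriptions of
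geometric $3$-manifolds recalled where they are needed.

Several ingredients are known in some form, although we prove each of
them. Lemma \ref{aut} belongs with the results of Hirshon \cite{Hi}
and of Bridson, Groves, Hillman and Martin \cite{BGHM}. Neofytidis
\cite{N2} applies Hirshon's work to the $\pi_1$-injectivity of
self-maps. Lemma \ref{olum} and the degrees of maps between lens
spaces are classical; see Olum \cite{Ol} and also \cite{GWZ}. Lemma
\ref{glue} appears in \cite{SWWZ}, where it is deduced from
\cite{RW}; the argument with arcs goes back to Hopf (see \cite{Ep}).
It is natural to look for dilations because self-maps of
infra-nilmanifolds are homotopic to affine maps \cite{Le}; see
\cite{Dug} for dimension three. Lemma \ref{rot} is a weak form of the
theorem of Zieschang \cite{Zi} and Macbeath \cite{Ma} that
isomorphisms of planar groups are geometric. Self-maps of circle
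bundles are studied through the fiber subgroup in \cite{N1}. Finally,
the maps we construct in Class 5 are those of \cite{SWWZ}.

Section 2 gives examples. Sections 3, 4 and 5 prove Theorems
\ref{sum}, \ref{nil} and \ref{hyp}, respectively. Maps are taken to
preserve base points. We often use the fact that, for a map $f$ of
non-zero degree, the image of $f_*$ has finite index in $\pi_1$:
otherwise $f$ would lift to a non-compact cover, whose $H_3$ vanishes.

\section{Examples of computation}

{\bf Example 2.1} Let $M=2L(5,1)\#L(5,2)\#L(8,1)\#L(8,3)$. In
$U_5/U_5^2$ we have $C([1],[1],[2])=\{[1]\}$, so the first block
requires $d\equiv\pm1\pmod5$. In $U_8/U_8^2=U_8$ we have
$C(1,3)=\{1,3\}$. Hence $D(M)=\{0\}\cup(\{1,9,11,19\}+40\Z)$.

\medskip\noindent
{\bf Example 2.2} For a Nil manifold over $S^2(2,4,4)$, the first
positive degrees are $1,25,81,169,289,625$. In the coordinates of
Section 4, the map $(z,t)\mapsto((2+i)z,5t)$ induces one of degree
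$25$. Over $S^2(3,3,3)$, the map $(z,t)\mapsto(-2z,4t)$ induces one
of degree $16$. These formulas do not depend on the $\beta_i$.

\medskip\noindent
{\bf Example 2.3} The manifold $M=M(-1;\frac18,\frac38,-\frac12)$ is
in Class 5 and has a non-orientable base. Theorem \ref{hyp} gives
$D(M)=\{0\}\cup(\{1,3\}+8\Z)$.

\section{$D(M)$ for connected sums}

\subsection{Endomorphisms, congruences and gluing}

The first lemma will be used again in Section 5.

\begin{lem}\label{aut}
Let $\Gamma$ be a group with no non-trivial finite normal subgroup.
Suppose that a subgroup $K_0$ of finite index is either free of finite
rank at least $2$, or the group of a closed orientable surface of
genus at least $2$. Then every endomorphism $\psi$ of $\Gamma$ with
image of finite index is an automorphism, and $\psi(K)=K$ for some
subgroup $K\subset K_0$ of finite index.
\end{lem}

\begin{proof}
Let $K$ be the intersection of the finitely many subgroups of $\Gamma$
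of index at most $[\Gamma:K_0]$. Taking preimages under $\psi$ does
not increase index, so $\psi(K)\subset K$. Since $K$ is a free or
surface group with $\chi(K)<0$, its proper subgroups of finite index
have larger first Betti number than $K$. But $\psi(K)$ has finite index
and is a quotient of $K$. Thus $\psi(K)=K$.

Free and surface groups are Hopfian, that is, their surjective
endomorphisms are injective. So $\ker\psi$ meets $K$ trivially. It is
therefore finite, hence trivial. Now
$[\psi(\Gamma):K]=[\psi(\Gamma):\psi(K)]=[\Gamma:K]$, so $\psi$ is onto.
\end{proof}

\begin{lem}\label{olum}
Let $X$ be a closed oriented $3$-manifold and let $Q$ be spherical.
Every homomorphism $\theta:\pi_1(X)\to\pi_1(Q)$ is induced by a map,
and the degrees of the maps inducing $\theta$ form exactly one residue
class modulo $|\pi_1(Q)|$.
\end{lem}

\begin{proof}
Give $X$ a cell structure with one $3$-cell. As $\pi_2(Q)=0$, a map
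realizing $\theta$ on the $2$-skeleton extends over $X$, and any two
maps inducing $\theta$ can be made to agree on the $2$-skeleton. They
then differ by an element of $\pi_3(Q)$, whose degree is the
difference of their degrees. Any element of $\pi_3(Q)$ can be added to
a given map in this way. Maps $S^3\to Q$ lift to the universal cover
$S^3$, so their degrees are exactly the multiples of $|\pi_1(Q)|$.
\end{proof}

\begin{lem}\label{glue}
For closed oriented $3$-manifolds,
$$\Di(X_1,Y_1)\cap\Di(X_2,Y_2)\subset\Di(X_1\#X_2,Y_1\#Y_2).$$
\end{lem}

\begin{proof}
Let $f:X\to Y$ have degree $d$ and induce an isomorphism on $\pi_1$.
After a homotopy, $f$ is smooth and has a regular value with non-empty
preimage. A small ball $B$ about this value has as preimage disjoint
balls $B_1,\dots,B_r$. Remove the interiors of these balls to get
$f:X'\to Y'$, which is still onto on $\pi_1$.

For each $j>1$, join $\partial B_1$ to $\partial B_j$ by an arc in $X'$
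whose image is homotopic in $Y'$, with ends fixed, into $\partial B$.
To find one, precede an arbitrary arc by a suitable loop. By general
position the arcs may be taken embedded and disjoint. Deform $f|X'$,
keeping it fixed on $\partial X'$, so that it sends thin tubes about
the arcs into $\partial B$. The tubes and the $B_j$ together form a
ball $\Delta$, with $f(\Delta)\subset B$ and
$f(X\setminus\operatorname{int}\Delta)\subset Y'$. The restriction
$\partial\Delta\to\partial B$ has degree $d$.

Do this for maps $X_1\to Y_1$ and $X_2\to Y_2$ of the same degree $d$.
The two maps of boundary spheres are homotopic, so the maps of the
punctured manifolds can be joined across $S^2\times I$. The result has
degree $d$, and is an isomorphism on $\pi_1$ by van Kampen's theorem.
\end{proof}

\subsection{$D(M)$ for connected sums}

Let $M=(mS^2\times S^1)\#Q_1\#\cdots\#Q_n$, where $m+n\ge1$ and each
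$Q_i$ is spherical with $G_i=\pi_1(Q_i)\ne1$. Then
$G=\pi_1(M)=F_m*G_1*\cdots*G_n$, with $F_m$ free of rank $m$. We use
the following standard facts on free products \cite{LS}. Every finite
subgroup of $G$ is trivial or is conjugate into some $G_i$. Conjugates
of different factors meet trivially, as do $G_i$ and
$\gamma G_i\gamma^{-1}$ for $\gamma\notin G_i$. A subgroup that meets
every conjugate of every $G_i$ trivially is free.

\begin{prop}\label{match}
An integer $d$ lies in $\Di(M)$ if and only if there is a permutation
$\tau$ of $\{1,\dots,n\}$ with $d\in\Di(Q_i,Q_{\tau(i)})$ for all $i$.
\end{prop}

\begin{proof}
Self-maps of $S^2$ show that $\Di(S^2\times S^1)=\Z$. So the condition
is sufficient by Lemma \ref{glue}.

Conversely, let $f$ have degree $d$ and induce an automorphism of $G$.
This permutes the conjugacy classes of maximal finite subgroups, so
$f_*(G_i)$ is conjugate to $G_{\tau(i)}$ for a permutation $\tau$.
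Fix $i$ and put $j=\tau(i)$. Follow $f$ by the degree one map
$M\to Q_j$ that collapses the other summands. The composite has degree
$d$. It induces a homomorphism $\theta:G\to G_j$ that is an
isomorphism on $G_i$ and is trivial on $G_k$ for $k\ne i$.

Choose $u:Q_i\to Q_j$ inducing $\theta|G_i$. Then $\theta$ is also
induced by a composite
$$M\longrightarrow Q_i\vee S^1\vee\dots\vee S^1\longrightarrow Q_j.$$
The first map collapses the other $Q_k$ and projects each
$S^2\times S^1$ to a circle. The second is $u$ on $Q_i$, and sends the
$m$ circles to loops prescribed by $\theta|F_m$. This composite has
degree $\deg u$. By Lemma \ref{olum}, $\deg u\equiv d\pmod{|G_j|}$,
and by the same lemma $u$ can be chosen of degree exactly $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
(1) In Class 2 we have $m+n\ge2$ and $M\ne RP^3\#RP^3$. So $G$ has no
non-trivial finite normal subgroup, and
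$$\chi(G)=1-m-\sum_{i=1}^n\Big(1-\frac1{|G_i|}\Big)<0 .$$
The kernel of $G\to G_1\times\dots\times G_n$ is free and has finite
index, so it has rank at least $2$. Lemma \ref{aut} now gives
$D(M)=\{0\}\cup\Di(M)$.

A spherical manifold with cyclic group is a lens space, and any other
is determined up to homeomorphism by its group \cite[\S6.2]{Or}. Thus
the blocks in (\ref{blocks}) sort the $Q_i$ by the isomorphism type of
$G_i$. A permutation $\tau$ as in Proposition \ref{match} must
therefore preserve each block. Applying that proposition to $M$ and to
the blocks gives $\Di(M)=\bigcap_i\Di(M_i)$.

(2) We have $\Di(\bar P)=\Di(P)$ and
$\Di(P,\bar P)=\Di(\bar P,P)=-\Di(P)$. By Proposition \ref{match},
every degree in question lies in $\Di(P)\cup(-\Di(P))$, and the
identity permutation realizes all of $\Di(P)$. If $m=n$, exchanging
the copies of $P$ with those of $\bar P$ realizes $-\Di(P)$. If
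$m\ne n$, any permutation takes some summand of the more numerous kind
to one of the same kind, which forces $d\in\Di(P)$.

(3) The space $L(p,q)$ is the quotient of $S^3\subset\C^2$ by
$(z_1,z_2)\mapsto(\xi z_1,\xi^qz_2)$, where $\xi=e^{2\pi i/p}$. Given
$k>0$ prime to $p$, choose $r>0$ with $rq\equiv kq'\pmod p$. The map
$(z_1,z_2)\mapsto(z_1^k,z_2^r)/\|(z_1^k,z_2^r)\|$ descends to a map
$L(p,q)\to L(p,q')$ of degree $kr$, which is multiplication by $k$ on
$\pi_1$. All isomorphisms of the groups arise in this way, and
$krq\equiv k^2q'\pmod p$. So by Lemma \ref{olum},
$$d\in\Di(L(p,q),L(p,q'))\iff \gcd(d,p)=1\text{ and }[d][q]=[q'].$$
The condition in Proposition \ref{match} now says precisely that
multiplication by $[d]$ rearranges $[q_1],\dots,[q_n]$.
\end{proof}

\section{$D(M)$ for Nil manifolds}

\subsection{A degree formula and coordinates on Nil}

A Seifert manifold $M$ in Class 4 or 5 is aspherical. Its fundamental
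group $\pi$ is torsion-free and fits in an exact sequence
$$1\longrightarrow\gen h\longrightarrow\pi\longrightarrow\Gamma\longrightarrow1,$$
where $h$ is a regular fiber, of infinite order, and $\Gamma$ is the
group of the base orbifold \cite[\S3]{Sc}. The group $\Gamma$ acts on
the Euclidean or hyperbolic plane. An element of $\pi$ commutes with
$h$ if it preserves the orientation of that plane, and inverts $h$
otherwise.

\begin{lem}\label{deg}
Let $f:M\to M$ satisfy $f_*(h)=h^l$, and let $\psi$ be the induced
endomorphism of $\Gamma$. Let $K\subset\Gamma$ be a torsion-free,
orientation-preserving subgroup of finite index with
$\psi(K)\subset K$. If $\psi$ acts on $H_2(K)\cong\Z$ as
multiplication by $\nu$, then $\deg f=l\nu$.
\end{lem}

\begin{proof}
The preimage $\Lambda\subset\pi$ of $K$ satisfies
$f_*(\Lambda)\subset\Lambda$. So $f$ lifts to a self-map, of the same
degree, of the finite aspherical cover with group $\Lambda$. The
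spectral sequence of the central extension
$\gen h\to\Lambda\to K$ has just one term in total degree $3$. It gives
a natural isomorphism $H_3(\Lambda)\cong H_2(K)\otimes H_1(\gen h)$.
\end{proof}

Identify $\Nil$ with $\C\times\R$, with the product
$$(z,t)(z',t')=\big(z+z',\ t+t'+\tfrac12\operatorname{Im}(\bar zz')\big).$$
Commutators are given by
\begin{equation}\label{comm}
[(z,t),(z',t')]=(0,\operatorname{Im}(\bar zz')).
\end{equation}
The left translations and the rotations $(z,t)\mapsto(uz,t)$, $|u|=1$,
generate a group $E$ that preserves the standard volume form on
$\C\times\R$. It is a central extension
$$1\longrightarrow\R\longrightarrow E\longrightarrow\operatorname{Isom}^+(\C)\longrightarrow1 .$$
For $c\in\C\setminus\{0\}$, the dilation
$$\delta_c(z,t)=(cz,|c|^2t)$$
is an automorphism of $\Nil$ that commutes with the rotations. It
therefore normalizes $E$, and it multiplies the center $\R$ by $|c|^2$.

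A manifold in Class 4 is a quotient $\pi\backslash\Nil$ with
$\pi\subset E$, where $\pi\cap\R=\gen h$ and $\Gamma$ is the image of
$\pi$ in $\operatorname{Isom}^+(\C)$ \cite[\S\S4--5]{Sc}. Put $k=6,3,4$
in cases (1), (2), (3) of Theorem \ref{nil}, respectively, and let
$\zeta=e^{2\pi i/k}$ and $R=\Z[\zeta]$. After conjugating $\pi$ by a
dilation and a translation, $\Gamma$ is the usual plane
crystallographic group
$$\Gamma=\{z\mapsto uz+r\mid u\in\gen\zeta,\ r\in R\}.$$
We regard $R$ as its subgroup of translations.

The norms $|c|^2$ of elements $c\in R$ are the numbers $m^2+mn+n^2$
if $k=3,6$, and the numbers $m^2+n^2$ if $k=4$. The former are never
$2$ modulo $3$, and the latter are never $3$ modulo $4$. So a norm is
prime to $k$ if and only if it is $1$ modulo $k$. Theorem \ref{nil}
thus follows from the next two propositions.

\subsection{$D(M)$ for Nil manifolds}

\begin{prop}
If $f:M\to M$ has non-zero degree, then $\deg f=|c|^4$ for some
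$c\in R$ with $|c|^2$ prime to $k$.
\end{prop}

\begin{proof}
Let $\varphi=f_*$, and let $\Lambda=\pi\cap\Nil$ be the preimage of $R$
in $\pi$. The image of $\varphi(\Lambda)$ in $\Gamma$ is nilpotent and
has finite index, so it contains a translation $r\neq0$. If it also
contained an element with linear part $u\ne1$, iterated commutators
would give the non-zero translations $(u-1)^jr$ for all $j$. This is
impossible in a nilpotent group. Hence $\varphi(\Lambda)\subset\Lambda$.

Take $y_1,y_2\in\Lambda$ over $1,\zeta\in R$. By (\ref{comm}),
$[y_1,y_2]$ is a non-trivial power of $h$. Its image
$[\varphi(y_1),\varphi(y_2)]$ lies in $\gen h$, and $\Lambda/\gen h$
is torsion-free, so $\varphi(h)=h^l$ for some $l$. Thus $\varphi$
induces an additive map $A:R\to R$. By (\ref{comm}) again,
$[\varphi(y_1),\varphi(y_2)]=[y_1,y_2]^{\det A}$, so $l=\det A$. Lemma
\ref{deg}, with $K=R$, gives $\deg f=l^2$. In particular $\det A\ne0$.

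Take $q\in\pi$ over $z\mapsto\zeta z$, and let $u$ be the linear part
of the image of $\varphi(q)$ in $\Gamma$. Conjugating $\Lambda$ by $q$
shows that $A(\zeta r)=uA(r)$ for $r\in R$. So $u$ has order $k$, that
is, $u=\zeta^{\pm1}$. With $c=A(1)$, the map $A$ is $r\mapsto cr$ or
$r\mapsto c\bar r$. Hence $|l|=|c|^2$.

Finally, $q^k=h^b$ for some $b$, so $\varphi(q)^k=h^{bl}$. If a prime
$s$ divided both $k$ and $l$, then $\varphi(q)^{k/s}h^{-bl/s}$ would
have trivial $s$-th power and linear part $u^{k/s}\ne1$. This is
impossible, since $\pi$ is torsion-free.
\end{proof}

\begin{prop}
If $c\in R$ and $l=|c|^2$ is prime to $k$, then $\delta_c$ or
$\delta_{-c}$ induces a self-map of $M$ of degree $l^2$.
\end{prop}

\begin{proof}
For $k=3,4,6$, the ring $R/(1-\zeta)$ is $\Z/3$, $\Z/2$, $0$,
respectively. In the first two cases $c$ is non-zero in this ring,
because $|1-\zeta|^2$ equals $3$ or $2$ and does not divide $l$.
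Changing the sign of $c$ if necessary, we may write
$c=1+(1-\zeta)v$ with $v\in R$. Put $\delta=\delta_c$.

We claim that $\delta\pi\delta^{-1}\subset\pi$. The rotations
$x_r:z\mapsto\zeta z+r$, for $r=0,1$, generate $\Gamma$, and
$\delta h\delta^{-1}=h^l$. So it suffices to consider an element
$q\in\pi$ over $x_r$. Choose $\gamma\in\pi$ over the translation $vr$,
and compare the elements
$$\delta q\delta^{-1}\qquad\text{and}\qquad \gamma q^l\gamma^{-1}$$
of $E$. Since $l\equiv1\pmod k$, both lie over $z\mapsto\zeta z+cr$.
They therefore differ by an element of the center $\R$. Writing
$q^k=h^b$, we see that both have $k$-th power $h^{bl}$. As $\R$ is
torsion-free, they are equal. This proves the claim.

It follows that $\delta$ descends to a self-map of $M$. It multiplies
the volume form by $|c|^2\cdot l=l^2$, and this is its degree.
\end{proof}

\section{$D(M)$ for $\HH^2\times\mathbb{E}^1$ manifolds}

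Now $\Gamma$ is a discrete cocompact group of isometries of $\HH^2$
without reflections. Call $p\in\HH^2$ a {\it cone point} of order
$\alpha$ if its stabilizer has order $\alpha>1$. Let $x_p\in\Gamma$ be
the positive rotation about $p$ through $2\pi/\alpha$. Any $q\in\pi$
over $x_p$ satisfies $q^\alpha=h^{-b}$ for some $b$, and
$$\lambda(p)=b/\alpha\in\Q/\Z$$
does not depend on the choice of $q$. It is constant on
$\Gamma$-orbits, since an element that reverses the orientation of
$\HH^2$ inverts both $h$ and the sense of rotation. The orbits of cone
points correspond to the singular fibers. For one of the two
orientations of $\HH^2$, which we fix, the relations
$c_i^{\alpha_i}h_i^{\beta_i}=1$ say that $\lambda(p)$ is the Seifert
invariant $\beta/\alpha$ of the corresponding fiber, modulo $1$.

\begin{lem}\label{rot}
Let $\psi$ be an automorphism of $\Gamma$. Suppose $\psi(K)=K$ for a
torsion-free, orientation-preserving subgroup $K$ of finite index, and
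let $\varepsilon=\pm1$ be the action of $\psi$ on $H_2(K)$. Then there
is a bijection $p\mapsto p'$ of the cone points, preserving their
orders and permuting their orbits, with $\psi(x_p)=x_{p'}^{\varepsilon}$.
\end{lem}

\begin{proof}
The groups $\gen{x_p}$ are the non-trivial maximal finite subgroups of
$\Gamma$, so $\psi$ permutes them. This defines $p\mapsto p'$, with
$(\gamma p)'=\psi(\gamma)p'$ and $\psi(x_p)=x_{p'}^s$ for some
$s=s(p)$. We must show that $s\equiv\varepsilon$ modulo the order
$\alpha$ of $p$.

Triangulate the base orbifold with its singular points among the
vertices, and lift the triangulation to $\HH^2$. Apart from the cone
points, all cells are permuted freely. As $\HH^2$ is contractible,
$p\mapsto p'$ extends cell by cell to a continuous map
$F:\HH^2\to\HH^2$ with $F\circ\gamma=\psi(\gamma)\circ F$. This covers
a self-map of the closed surface $\HH^2/K$ that induces the
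automorphism $\psi|K$. So $F$ is proper and has degree $\varepsilon$.

Consequently $F$ sends a large circle centered at $p$ to a loop with
winding number $\varepsilon$ about $p'$. Cut the circle into $\alpha$
equal arcs. By equivariance, the angle about $p'$ changes by the same
amount $2\pi(s/\alpha+j)$, with $j\in\Z$, along the image of each arc.
Hence $\varepsilon=s+j\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $f$ have degree $d\ne0$, and put $\varphi=f_*$. A non-trivial
cyclic subgroup of $\Gamma$ has a unique fixed point or a unique axis.
Its normalizer preserves that point or axis, so it is not cocompact
and has infinite index. This has two consequences. First, $\Gamma$ has
no non-trivial finite normal subgroup. Second, the image of
$\varphi(\gen h)$ in $\Gamma$ is trivial, since it is normalized by the
image of $\varphi(\pi)$. Thus $\varphi(h)=h^l$ for some $l$, and
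$\varphi$ induces an endomorphism $\psi$ of $\Gamma$ with image of
finite index.

The base orbifold is finitely covered by a closed orientable surface
of genus at least $2$. So Lemma \ref{aut} shows that $\psi$ satisfies
the hypotheses of Lemma \ref{rot}, and Lemma \ref{deg} gives
$d=\varepsilon l$. Let $q$ lie over $x_p$, with $q^\alpha=h^{-b}$. Then
$\varphi(q)^\varepsilon$ lies over $x_{p'}$, and its $\alpha$-th power
is $h^{-\varepsilon lb}$. Therefore
$$\lambda(p')=d\,\lambda(p).$$
So, for each $i$, multiplication by $d$ rearranges the units
$\beta_{i,1},\dots,\beta_{i,m_i}$ modulo $\alpha_i$. In particular $d$
is prime to $\alpha_i$. This proves that the condition is necessary.

Conversely, let $d\ne0$ satisfy the condition, and let $M_d$ be the
Seifert manifold obtained by replacing each $\beta_{i,j}$ with
$d\beta_{i,j}$. The bundle $M'$ has a section, so its fibers can be
identified with the unit circle in $\C$ up to complex conjugation. The
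fiberwise map $w\mapsto w^d$ is thus a well-defined self-map of $M'$,
of degree $d$. It takes each filling slope $c^\alpha h^\beta$ to
$c^\alpha h^{d\beta}$. Hence it extends over the solid tori to a map
$M\to M_d$ of degree $d$.

After reordering, the invariants of $M_d$ differ from those of $M$ by
integers. These integers have sum $0$, because both Euler numbers
vanish. Such a change amounts to choosing another section of $M'$
\cite[Proposition 2.1]{Ha}. So $M_d$ is homeomorphic to $M$ preserving
orientation, and $d\in D(M)$.
\end{proof}

\begin{thebibliography}{SWWZ}

\bibitem[BGHM]{BGHM} M. R. Bridson, D. Groves, J. A. Hillman and
G. J. Martin, \emph{Cofinitely Hopfian groups, open mappings and knot
complements}, arXiv:1012.1785.

\bibitem[Du]{Du} X. Du, \emph{On self-mapping degrees of
$S^3$-geometry manifolds}, arXiv:0811.4266.

\bibitem[Dug]{Dug} G.-J. Dugardein, \emph{Nielsen zeta functions on
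infra-nilmanifolds up to dimension three}, arXiv:1312.5466.

\bibitem[Ep]{Ep} D. B. A. Epstein, \emph{The degree of a map}, Proc.
London Math. Soc. (3) 16 (1966), 369--383.

\bibitem[GWZ]{GWZ} D. Gon\c{c}alves, P. Wong and X. Zhao,
\emph{Mapping degrees between spherical $3$-manifolds},
arXiv:1703.04345.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Notes on basic $3$-manifold
topology}, lecture notes, Cornell University.

\bibitem[HKWZ]{HKWZ} C. Hayat-Legrand, E. Kudryavtseva, S. Wang and
H. Zieschang, \emph{Degrees of self-mappings of Seifert manifolds with
finite fundamental groups}, Rend. Istit. Mat. Univ. Trieste 32 (2001),
suppl. 1, 131--147.

\bibitem[Hi]{Hi} R. Hirshon, \emph{Some properties of endomorphisms in
residually finite groups}, J. Austral. Math. Soc. Ser. A 24 (1977),
117--120.

\bibitem[Le]{Le} K. B. Lee, \emph{Maps on infra-nilmanifolds}, Pacific
J. Math. 168 (1995), 157--166.

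\bibitem[LS]{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial
group theory}, Springer, 1977.

\bibitem[Ma]{Ma} A. M. Macbeath, \emph{The classification of
non-euclidean plane crystallographic groups}, Canad. J. Math. 19
(1967), 1192--1205.

\bibitem[N1]{N1} C. Neofytidis, \emph{On a problem of Hopf for circle
bundles over aspherical manifolds with hyperbolic fundamental groups},
arXiv:1712.03582.

\bibitem[N2]{N2} C. Neofytidis, \emph{On $\pi_1$-injectivity of
self-maps in low dimensions}, arXiv:2512.07238.

\bibitem[Ol]{Ol} P. Olum, \emph{Mappings of manifolds and the notion
of degree}, Ann. of Math. (2) 58 (1953), 458--480.

\bibitem[Or]{Or} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in
Math. 291, Springer, 1972.

\bibitem[RW]{RW} Y. Rong and S. Wang, \emph{The preimages of
submanifolds}, Math. Proc. Cambridge Philos. Soc. 112 (1992), 271--279.

\bibitem[Sc]{Sc} P. Scott, \emph{The geometries of $3$-manifolds},
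Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[SWW]{SWW} H. Sun, S. Wang and J. Wu, \emph{Self-mapping
degrees of torus bundles and torus semi-bundles}, arXiv:0810.1799.

\bibitem[SWWZ]{SWWZ} H. Sun, S. Wang, J. Wu and H. Zheng,
\emph{Self-mapping degrees of $3$-manifolds}, Osaka J. Math. 49
(2012), 247--269; arXiv:0810.1801.

\bibitem[Wa]{Wa} S. Wang, \emph{The $\pi_1$-injectivity of self-maps
of nonzero degree on $3$-manifolds}, Math. Ann. 297 (1993), 171--189.

\bibitem[Zi]{Zi} H. Zieschang, \emph{\"Uber Automorphismen ebener
diskontinuierlicher Gruppen}, Math. Ann. 166 (1966), 148--167.

\end{thebibliography}

\end{document}
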